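# A short proof of the dual-level embedding for chiral differential operators on a group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral algebra of differential operators on an algebraic group contains left-invariant currents of level $Q$. Arkhipov and Gaitsgory proved that it also contains right-invariant currents, which commute with these and have level $-Q-Q_0$, where $Q_0$ is the Killing form. We prove their theorem for every curve, every linear algebraic group and every $Q$, including the twist by the modular character. The proof uses the Leibniz rule and one finite-dimensional trace formula. The level of the right currents is read off from their definition, and the bracket of two normally ordered products is never expanded.

## 1. Known results and what is new

The theorem is due to Arkhipov and Gaitsgory [AG, Theorem 3.7]. Their proof [AG, §4] writes each right current as a normally ordered product plus a correction term. It establishes commutation with the left currents using four auxiliary results. It then expands the bracket of two right currents by a Jacobi computation in four variables. The remaining error term is removed using the invariants of the arc Lie algebra and a conformal-dimension argument.

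The shortest complete proof known to me is that of Gorbounov, Malikov and Schechtman [GMS, Theorem 2.5, §§2.7–2.10], who attribute the statement to Feigin–Frenkel and Gaitsgory. It treats the vertex algebra version, for connected groups. It computes the level by expanding the pairing of two right currents. This uses the vertex algebroid formula of [GMS2] for the pairing of two products, and contractions of second derivatives with structure constants. It does not address changes of coordinate on the curve, where the modular character appears.

For simple groups at generic level there are also representation-theoretic constructions ([FS] for $\mathfrak{sl}_2$, and [Z]). Later accounts of these algebras include [AM] and [DL]. The detailed comparison here is with [AG] and [GMS].

The theorem and the formula for the right currents are not new. What is new is the proof, which makes two simplifications.

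1. **The level computation disappears.** Once a right current commutes with the left currents, it acts only on the functions and 1-forms in the formula for another right current. The whole bracket follows at once, and the level is the coefficient of the correction term. In [GMS, §2.10] this observation is used for the zeroth product only, after the level has been computed separately. Applied to the whole bracket, it replaces [GMS, §2.9] and the entire argument of [AG, §4.8].

2. **Commutation takes one application of the Leibniz rule, directly on the curve.** We test brackets against functions on the curve, which turns them into ordinary derivations. No gluing or change of coordinate is needed. The modular character and the Killing form are two cases of one trace formula.

The proof uses only the axioms of a chiral algebra and the defining properties of the objects in the statement. These are recalled in §2. The proof is §3.

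## 2. Definitions and statement

Let $X$ be a smooth complex curve. Let $G$ be a linear algebraic group, not necessarily connected or unimodular, with Lie algebra $\mathfrak g$. Let $Q$ be a $G$-invariant symmetric bilinear form on $\mathfrak g$, possibly degenerate. Put
$$Q_0(u,v)=\operatorname{tr}(\operatorname{ad}_u\operatorname{ad}_v),\qquad Q'=-Q-Q_0,\qquad \rho(v)=-\operatorname{tr}\operatorname{ad}_v .$$
Thus $\rho$ is the character of $\Lambda^{\rm top}\mathfrak g^*$. The left- and right-invariant vector fields are
$$(v^lf)(g)=\tfrac{d}{d\epsilon}\big|_0 f(ge^{\epsilon v}),\qquad (v^rf)(g)=\tfrac{d}{d\epsilon}\big|_0 f(e^{-\epsilon v}g).$$
Both $v\mapsto v^l$ and $v\mapsto v^r$ are Lie algebra homomorphisms. (In [AG], $\mathfrak g$ is identified with $T_1G$ by the opposite sign. Nothing depends on this.)

All sections of sheaves are local. The letters $\phi$ and $\omega$ denote a function and a 1-form on $X$. On $X\times X$ we work near the diagonal $\Delta$. We write $x,y$ for the two points, and also for the values of a local coordinate $t$ at them.

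### 2.1. Brackets as operators

For a right $D_X$-module $M$ we have $\Delta_!M=(\Omega_X\boxtimes M)(*\Delta)/(\Omega_X\boxtimes M)$. Its sections are finite sums
$$m=\sum_{n\ge0}\frac{dx\boxtimes m_n}{(x-y)^{n+1}} .$$
The simple poles form a copy of $M$. The de Rham projection in the first variable is $\operatorname{Res}m=m_0$.

For a section $c$ of a Lie-\* algebra, define the $D_X$-linear operator
$$\delta_c\,b=\operatorname{Res}\{c\boxtimes b\}.$$
We have $\operatorname{Res}(\phi(x)m)=\sum\phi^{(n)}m_n/n!$. Taking $\phi=1,t,t^2,\dots$ shows that
$$\{c\boxtimes b\}\ \text{ is determined by the sections }\ \delta_{\phi c}\,b,\quad \phi\in\mathcal O_X. \tag{1}$$

Let $s=k(x,y)\,\omega(y)$ be a section of $(\mathcal O_X\boxtimes\Omega_X)(\Delta)$. Let $\bar s\in\mathcal O_X$ be the coefficient of its pole, normalized by $\overline{dy/(x-y)}=1$. For a unital chiral algebra $\mathcal A$ and sections $b\in\mathcal A$, $f\in\mathcal A\otimes\Omega_X^{-1}$, put
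$$b\circ_sf=\operatorname{Res}\{k\cdot b\boxtimes f\omega\}\in\mathcal A .$$
For $s=dy/(x-y)$ this is the normally ordered product. Linearity of the chiral bracket and the unit axiom give
$$(\phi b)\circ_sf=b\circ_{\phi(x)s}f,\qquad b\circ_s(\phi f)=b\circ_{\phi(y)s}f=\phi\,(b\circ_sf),\qquad \omega\circ_sf=\bar s f\omega. \tag{2}$$
The unit axiom also shows that $\Omega_X$ is central for the Lie-\* bracket of $\mathcal A$.

The Jacobi identity gives the **Leibniz rule** (cf. [BD, §3.3]):
$$\delta_c(b\circ_sf)=(\delta_cb)\circ_sf+b\circ_s(\delta_cf). \tag{3}$$
To see this, evaluate $\{c,\{b,f\omega\}\}=\{\{c,b\},f\omega\}+\{b,\{c,f\omega\}\}$ on the section $k(x,y)\,c(z)\boxtimes b(x)\boxtimes (f\omega)(y)$. Since $k$ does not involve $z$, the de Rham projection in $z$ replaces each $\{c,\cdot\}$ by $\delta_c$. Then project in $x$.

### 2.2. The two Kac–Moody extensions

The Lie-\* algebra $\widetilde L_{\mathfrak g,Q}=\Omega_X\oplus(\mathfrak g\otimes D_X)$ has $\Omega_X$ central, and $\{u\boxtimes v\}=[u,v]+Q(u,v)\frac{dx\boxtimes dy}{(x-y)^2}$. Equivalently,
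$$\delta_{\phi u}\,v=\phi\,[u,v]+Q(u,v)\,d\phi. \tag{4}$$

Let $\mathcal F=(\mathcal O_X\boxtimes\Omega_X)(\Delta)/(\mathcal O_X\boxtimes\Omega_X)(-\Delta)$, an $\mathcal O_X$-module through $y$. The map $s\mapsto\bar s$ gives an exact sequence $0\to\Omega_X\to\mathcal F\to\mathcal O_X\to0$. In $\mathcal F$ we have
$$(\phi(x)-\phi(y))\,s=\bar s\,d\phi. \tag{5}$$

The twisted extension $\widetilde L'_{\mathfrak g,Q'}$ of $\mathfrak g\otimes D_X$ by $\Omega_X$ [AG, §3.6] is the quotient of the $D_X$-module $\Omega_X\oplus(\mathfrak g\otimes\mathcal F\otimes_{\mathcal O_X}D_X)$ by the relations
$$v\otimes\omega=\rho(v)\,\omega\qquad(v\in\mathfrak g,\ \omega\in\Omega_X\subset\mathcal F). \tag{6}$$
It splits canonically over $[\mathfrak g,\mathfrak g]\otimes D_X$, because $\rho$ vanishes on commutators. Its bracket is defined as in (4), using this splitting. So $\Omega_X$ is central and
$$\delta_{w\otimes s'}(v\otimes s)=\bar s'\,[w,v]\otimes s+Q'(w,v)\,\bar s\,d\bar s'. \tag{7}$$
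If $\rho=0$, then $\widetilde L'_{\mathfrak g,Q'}=\widetilde L_{\mathfrak g,Q'}$.

### 2.3. Chiral differential operators

Let $\mathcal J$ be the jet algebra of $G$: the commutative $D_X$-algebra freely generated by the $\mathcal O_X$-algebra $\mathcal O_G\otimes\mathcal O_X$. Put
$$J(G)=\mathcal J\otimes\Omega_X,\qquad \Theta_G=T_G\otimes_{\mathcal O_G}(\mathcal J\otimes_{\mathcal O_X}D_X).$$
The chiral algebra $\mathfrak D=\mathfrak D_{G,Q}$ of [AG, Theorem 3.4] is filtered and has the following defining properties.

**(D1)** $\mathfrak D^0=J(G)$, and $\operatorname{gr}\mathfrak D$ is the symmetric algebra of $\Theta_G$ over $J(G)$. We write $\sigma:\mathfrak D^1\to\mathfrak D^1/\mathfrak D^0=\Theta_G$ for the symbol.

**(D2)** The chiral action of $J(G)$ on $\mathfrak D^1/\mathfrak D^0$ is multiplication. So $\sigma(c\circ_sf)=\bar sf\,\sigma(c)$ for $c\in\mathfrak D^1$ and $f\in\mathcal J$. (On exchanging the two factors, the sign from antisymmetry cancels the sign of $x-y$.)

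**(D3)** The Lie-\* action of $\mathfrak D^1$ on $J(G)$ is that of its symbols. So if $\sigma(c)=\phi\xi$ with $\xi\in T_G$, and $f\in\mathcal O_G$, then $\{c\boxtimes f\omega\}=\phi\,\xi(f)\,\omega\in\mathfrak D\subset\Delta_!\mathfrak D$. In particular $\delta_cf=\phi\,\xi(f)$.

**(D4)** There is a Lie-\* embedding $\mathfrak l:\widetilde L_{\mathfrak g,Q}\to\mathfrak D^1$ which is the identity on $\Omega_X$ and has $\sigma(\mathfrak l(u))=u^l$.

**Theorem** (Arkhipov–Gaitsgory). *There is a canonical embedding of Lie-\* algebras $\mathfrak r:\widetilde L'_{\mathfrak g,Q'}\to\mathfrak D_{G,Q}$ such that:*

- *(a) $\mathfrak r$ is the identity on $\Omega_X$;*
- *(b) the Lie-\* bracket between the images of $\mathfrak l$ and $\mathfrak r$ vanishes;*
- *(c) the image of $\mathfrak r$ lies in $\mathfrak D^1$, and the induced map $\mathfrak g\otimes D_X\to\Theta_G$ is given by $v\mapsto v^r$.*

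## 3. Proof

### The ingredients

**A trace formula.** For a function $a:G\to\mathfrak g$, that is, an element of $\mathfrak g\otimes\mathcal O_G$, put
$$\tau(a)=\operatorname{tr}(u\mapsto u^la)\in\mathcal O_G,\qquad\text{so that}\quad \tau(e\otimes f)=e^lf .$$
Let $a_v(g)=-\operatorname{Ad}_{g^{-1}}v$. This is the vector field $v^r$ written in the left-invariant frame. Differentiating gives
$$u^la_v=[a_v,u],\qquad w^ra_v=a_{[w,v]}. \tag{8}$$
Hence $\tau(Ta_v)=\operatorname{tr}(T\operatorname{ad}_{a_v})$ for every $T\in\operatorname{End}\mathfrak g$. The cases $T=1$ and $T=\operatorname{ad}_u$ are
$$\tau(a_v)=\rho(v),\qquad \tau([u,a_v])=Q_0(u,a_v). \tag{9}$$

**Products.** Define a linear map $N_s:\mathfrak g\otimes\mathcal O_G\to\mathfrak D^1$ by
$$N_s(e\otimes f)=\mathfrak l(e)\circ_sf .$$
If $s$ has no pole, (D3) gives $N_s(a)=\tau(a)\,s|_\Delta$. So $N_s$ depends only on the class of $s$ in $\mathcal F$, and
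$$N_\omega(a)=\tau(a)\,\omega\qquad(\omega\in\Omega_X\subset\mathcal F). \tag{10}$$

**One-forms.** The connection $d:\mathcal J\to J(G)$ is a derivation. So $\eta(f\,df')=f\,df'$ defines a map $\eta:\Omega^1_G\to J(G)$.

Suppose $\sigma(c)=\phi\xi$ with $\xi\in T_G$. Then $\delta_c$ is a derivation of $\mathcal J$ by (3), and it commutes with $d$. By (D3) it sends $f\,df'$ to $\phi\,\xi(f)\,df'+f\,d(\phi\,\xi(f'))$. That is,
$$\delta_c\,\eta(\alpha)=\phi\,\eta(\operatorname{Lie}_\xi\alpha)+\alpha(\xi)\,d\phi\qquad(\alpha\in\Omega^1_G). \tag{11}$$

Regard $Q'$ as a bi-invariant symmetric tensor on $G$, and put $\alpha_v=Q'(v^r,\cdot\,)\in\Omega^1_G$. Bi-invariance gives
$$\operatorname{Lie}_{u^l}\alpha_v=0,\qquad \alpha_v(u^l)=Q'(u,a_v), \tag{12}$$
$$\operatorname{Lie}_{w^r}\alpha_v=\alpha_{[w,v]},\qquad \alpha_v(w^r)=Q'(w,v). \tag{13}$$

### Step 1. The map

For $v\in\mathfrak g$ and $s\in\mathcal F$, set
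$$\boxed{\ \mathfrak r(v\otimes s)=N_s(a_v)+\bar s\,\eta(\alpha_v).\ }$$
This involves no choices, and it is $\mathcal O_X$-linear in $s$ by (2). By (9) and (10), $\mathfrak r(v\otimes\omega)=\rho(v)\omega$, which is relation (6). So $\mathfrak r$ extends uniquely to a $D_X$-linear map $\widetilde L'_{\mathfrak g,Q'}\to\mathfrak D^1$ satisfying (a).

By (D2), the symbol of $\mathfrak r(v\otimes s)$ is $\bar s\,v^r$. This proves (c).

The right-invariant frame identifies $\Theta_G$ with $\mathfrak g\otimes\mathcal J\otimes D_X$. The unit $\mathcal O_X\to\mathcal J$ is split by evaluation at $1\in G$. Hence both $\Omega_X\to\mathfrak D^0$ and $\mathfrak g\otimes D_X\to\Theta_G$ are injective, and so is $\mathfrak r$.

### Step 2. Commutation with the left currents

Let $\delta=\delta_{\phi\,\mathfrak l(u)}$. The Leibniz rule, (4) and (D3) give
$$\delta\big(\mathfrak l(e)\circ_sf\big)=\big(\phi\,\mathfrak l([u,e])+Q(u,e)\,d\phi\big)\circ_sf+\mathfrak l(e)\circ_s(\phi\,u^lf).$$
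By (2), this says that for every $a\in\mathfrak g\otimes\mathcal O_G$,
$$\delta N_s(a)=N_{\phi(x)s}([u,a])+N_{\phi(y)s}(u^la)+Q(u,a)\,\bar s\,d\phi .$$
Take $a=a_v$, so that $u^la=-[u,a]$. By (5), (10) and (9), the first two terms add up to
$$N_{(\phi(x)-\phi(y))s}([u,a_v])=\tau([u,a_v])\,\bar s\,d\phi=Q_0(u,a_v)\,\bar s\,d\phi .$$
By (11) and (12), $\delta\,\eta(\alpha_v)=Q'(u,a_v)\,d\phi$. Therefore
$$\delta\,\mathfrak r(v\otimes s)=(Q_0+Q+Q')(u,a_v)\,\bar s\,d\phi=0 .$$

By (1), $\{\mathfrak l(u)\boxtimes\mathfrak r(v\otimes s)\}=0$. Together with the central $\Omega_X$, these sections generate the two images as $D_X$-modules. This proves (b).

### Step 3. The bracket

Let $c=\mathfrak r(w\otimes s')$, which has symbol $\bar s'w^r$. By (b) and antisymmetry, $\delta_c$ kills every $\mathfrak l(e)$. So in the Leibniz rule it acts only on the function factor, and (D3) and (8) give
$$\delta_cN_s(a_v)=\bar s'\,N_s(w^ra_v)=\bar s'\,N_s(a_{[w,v]}).$$
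By (11) and (13),
$$\delta_c\,\eta(\alpha_v)=\bar s'\,\eta(\alpha_{[w,v]})+Q'(w,v)\,d\bar s' .$$
Multiply the second identity by $\bar s$ and add it to the first:
$$\delta_{\mathfrak r(w\otimes s')}\,\mathfrak r(v\otimes s)=\bar s'\,\mathfrak r([w,v]\otimes s)+Q'(w,v)\,\bar s\,d\bar s' .$$

The right side is the image of (7) under $\mathfrak r$. Since $s'$ may be replaced by any $\phi s'$, (1) shows that $\mathfrak r$ preserves the bracket of $w\otimes s'$ and $v\otimes s$. Such sections and the central $\Omega_X$ generate $\widetilde L'_{\mathfrak g,Q'}$. So $\mathfrak r$ is a homomorphism of Lie-\* algebras. ∎

*Remark.* Step 2 forces the form used in $\alpha_v$ to be $-Q_0-Q$. This agrees with [GMS, (2.7.4)]. The arXiv text of [AG, §4.1] prints $Q_0-Q$ in this place.

## 4. The enveloping algebra and the vertex algebra form

Let $\mathcal A_{\mathfrak g,Q}$ and $\mathcal A'_{\mathfrak g,Q'}$ be the chiral enveloping algebras of $\widetilde L_{\mathfrak g,Q}$ and $\widetilde L'_{\mathfrak g,Q'}$, with the central $\Omega_X$ identified with the unit. The form of the theorem given in the introduction of [AG] follows in the usual way.

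**Corollary.** *The map $\mathfrak r$ extends to an embedding of chiral algebras $\mathcal A'_{\mathfrak g,Q'}\to\mathfrak D_{G,Q}$ whose image \*-commutes with that of $\mathcal A_{\mathfrak g,Q}$. In particular, each fibre of $\mathfrak D_{G,Q}$ carries commuting actions of the affine Lie algebras of levels $Q$ and $Q'$.*

*Proof.* The extension exists by the universal property, and it respects filtrations by (c). Let $S$ be the symmetric $D_X$-algebra on $\mathfrak g\otimes D_X$. It surjects onto $\operatorname{gr}\mathcal A'_{\mathfrak g,Q'}$. In the right-invariant frame, (D1) identifies $\operatorname{gr}\mathfrak D$ with $\mathcal J\otimes S$, and the composite $S\to\operatorname{gr}\mathfrak D$ is the injection $1\otimes\mathrm{id}$. So the extension is injective on associated graded algebras, and hence injective.

By the Jacobi identity, the \*-centralizer of a $D_X$-submodule is a chiral subalgebra. Applying this twice extends (b) to the enveloping algebras. The actions on a fibre come from de Rham cohomology on the punctured formal disc. ∎

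For a direct comparison with [GMS], here are Steps 2 and 3 in vertex algebra notation. Take $s=dy/(x-y)$, write $u_{(n)}$ for the modes of $\mathfrak l(u)$, and write $a_v=\sum e_i\otimes a_v^i$. Then
$$R_v=\sum_i e_{i(-1)}a^i_v+\eta(\alpha_v).$$
Products of order $n\ge2$ vanish by conformal weight, and the others are
$$\begin{aligned}
u_{(0)}R_v&=\textstyle\sum_i\big([u,e_i]_{(-1)}a_v^i+e_{i(-1)}u^la_v^i\big)=0,\\
u_{(1)}R_v&=\tau([u,a_v])+Q(u,a_v)+Q'(u,a_v)=0,\\
R_{w(0)}R_v&=\textstyle\sum_i e_{i(-1)}w^ra^i_v+\eta(\operatorname{Lie}_{w^r}\alpha_v)=R_{[w,v]},\\
R_{w(1)}R_v&=\alpha_v(w^r)=Q'(w,v).
\end{aligned}$$

The first and third lines are [GMS, §2.8 and §2.10] without structure constants. The second replaces the second-derivative computation of [GMS, §2.7]. The fourth replaces all of [GMS, §2.9]. In it the normally ordered term contributes nothing, because $R_{w(1)}$ commutes with $e_{i(-1)}$ and kills functions.
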